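\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{informal}{Main theorem (informal)}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\PNP}{\mathrm P=\mathrm{NP}}
\newcommand{\pn}[1]{\textnormal{\textsc{#1}}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Completeness of Markov Bases and Toric Gr\"obner Bases Is coNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

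\begin{document}
\maketitle

\begin{abstract}
A toric ideal consists of the polynomial relations among a finite list of monomials. Its binomial generating sets are the Markov bases of algebraic statistics, and its Gr\"obner bases are test sets for integer programming. Both can be exponentially longer than the list. We ask whether they can be computed in time polynomial in the combined length of input and output, and whether a proposed set of relations can be tested for completeness.

Algorithms for toric ideals have been developed since 1991. The known lower bounds show that the output can be large and that the problem is hard when time is measured against the input alone. They leave open whether a toric ideal with few generators can always be computed quickly.

We prove that minimal Markov bases can be computed in output-polynomial time if and only if $\PNP$. The same holds for reduced toric Gr\"obner bases, also in the degree reverse lexicographic order. Completeness of a Gr\"obner basis is coNP-complete. Completeness of a Markov basis is coNP-hard, and is coNP-complete for normal configurations. Hardness persists when the proposed relations are quadrics that belong to the correct answer and form a reduced Gr\"obner basis of the ideal they generate. It follows that quadratic generation and Koszulness of toric rings are coNP-hard. The proof adapts the serial chains that Babin recently introduced for closure systems.
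\end{abstract}

\paragraph{AI disclosure.}
This manuscript was written by an AI system. Its proofs have not been refereed or machine-checked.

\section{Introduction}

\subsection{One computation in four fields}

An integer matrix $A$ with $\nu$ columns defines the toric ideal
\[
 I_A=\langle X^u-X^v : u,v\in\N^\nu,\ Au=Av\rangle .
\]
Passing from $A$ to generators of $I_A$ is a basic task of computational commutative algebra. The available methods include elimination~\cite{CT}, saturation~\cite{HS,BLR}, and project-and-lift~\cite{HM}. No method can be polynomial in the length of $A$, because the answer may be too long. This leaves the following question.
\begin{quote}
Is a toric ideal hard to compute only when it has many generators, or can it be hard even when the answer is short?
\end{quote}
To our knowledge, neither an output-polynomial algorithm nor an obstruction to one was known. The table shows where the question arises.

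\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash\bfseries}p{0.14\textwidth}YYY@{}}
\toprule
Field & Task & Earlier work & This paper\\
\midrule
Algebraic statistics
& Find moves connecting all tables with the same sufficient statistics~\cite{DS}
& Markov bases of three-way tables are arbitrarily complicated~\cite{DO}
& No output-polynomial algorithm unless $\PNP$, even for $0/1$ matrices\\
\addlinespace
Integer programming
& Find a test set valid for every right-hand side~\cite{CT,Thomas}
& Strong NP-hardness results for normal forms and Gr\"obner bases~\cite{CO}
& No output-polynomial algorithm unless $\PNP$; completeness is coNP-complete\\
\addlinespace
Lattice polytopes
& Decide quadratic generation or Koszulness
& Criteria for special families~\cite{OH,HPPS}
& Both are coNP-hard, even with a regular unimodular triangulation\\
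\addlinespace
Commutative algebra
& Decide whether binomials generate a prime ideal
& A decision procedure for the related cancellation property~\cite{NO}
& coNP-hard even when a quadratic Gr\"obner basis is supplied\\
\bottomrule
\end{tabularx}
\end{center}

The closest earlier lower bounds are those of Cifuentes and Onn~\cite{CO}. They measure time against the input, and so do not exclude algorithms that are fast whenever the basis is small. The theorem of Mayr and Meyer~\cite{MM} concerns general binomial ideals, whereas membership in $I_A$ is easy. Durand, Hermann, and Juban~\cite{DHJ} proved a coNP-completeness theorem for Hilbert bases. That result is about the generators of a monoid. Here the generators are given and their relations are sought.

\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{The result in brief.}
All quadratic relations of a toric ideal are easy to list. Deciding whether any other relation is needed is NP-hard.
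\end{minipage}}
\end{center}

\subsection{The shared structure}

The \emph{fiber} of a vector $b$ is the set of monomials $X^u$ with $Au=b$. A binomial $M-M'$ acts on monomials as a \emph{move}: it replaces a factor $M$ by $M'$, or conversely. A set of binomials in $I_A$ generates $I_A$ exactly when its moves connect every fiber. It is a Gr\"obner basis exactly when every monomial can reach the least element of its fiber by decreasing moves. Completeness of either kind is therefore a statement about all fibers at once, and a hardness proof has to control every one of them.

\subsection{Main theorem and its uses}

\begin{informal}
It is coNP-hard to decide whether a list $\G$ of binomials is a Markov basis of $A$, and coNP-complete to decide whether it is a Gr\"obner basis of $I_A$. This holds even when $A$ is normal with entries in $\{-2,\dots,2\}$, the list is the quadratic part of the reduced Gr\"obner basis of $I_A$, and it is itself a reduced Gr\"obner basis of $\langle\G\rangle$.
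\end{informal}

We draw four consequences.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item \textbf{Markov bases.} Minimal Markov bases can be computed in output-polynomial time if and only if $\PNP$.
\item \textbf{Gr\"obner bases.} The same is true of reduced toric Gr\"obner bases, both for a given cost vector and for the degree reverse lexicographic order.
\item \textbf{Quadrics.} Quadratic generation, Koszulness, and the existence of a regular unimodular flag triangulation are coNP-hard.
\item \textbf{Primality.} Primality is coNP-hard for ideals given by a Gr\"obner basis of quadratic binomials with squarefree leading monomials.
\end{enumerate}

\subsection{Proof idea, sources, and limits}

The plan of the reduction comes from Babin~\cite{Babin}, who proved that comparing an implicational base with a list of meet-irreducible sets is coNP-complete. He encodes assignments as selections of one choice per stage. A local obstruction to satisfiability starts a private chain of gates, and any choice at the next stage advances the chain. The canonical objects contributed by the gates can be listed in advance, so only unobstructed selections can be missing from the list. We use his choice pairs, his falsifying map, his private chains, and this division of the objects into two classes.

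In our construction each choice has a state, $0$ or $1$. Switching an entire selection from state $1$ to state $0$ is a relation of high degree. If the selection contains a conflict between two choices $\ell$ and $p$, the conflict creates a gate. The gate visits all stages, switches one choice at each, and then dissolves:
\[
 x_{\ell,1}x_{p,1}
 \xrightarrow{\ \text{trigger}\ } h_p\,g_{0}
 \xrightarrow{\ \text{stage }0\ } h_p\,g_{1}
 \longrightarrow\cdots
 \xrightarrow{\ \text{stage }N-1\ } h_p\,g_{0}
 \xleftarrow{\ \text{trigger}\ } x_{\ell,0}x_{p,0}.
\]
Here the other choices, and the states stored in the gate, are suppressed. The long relation then follows from quadrics. A selection without a conflict needs a generator of its own.

Babin's implications cannot simply be read as binomials. An implication inspects its premise without consuming it, but a toric ideal is prime, so a factor that is merely inspected cancels. Our gates must therefore \emph{carry} the two choices that created them. Gates may then compete for choices, which could produce exponentially many new relations. We prevent this by grouping conflicts into disjoint stars, with one chain per star. The main step is a normal form for monomials with arbitrarily many gates.

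Two further ingredients are standard. The selection problem is a version of finding a path that avoids forbidden pairs~\cite{GMO}. Sorting by quadratic exchanges is a familiar source of Gr\"obner bases~\cite[Chapter~14]{St}.

We do not treat Graver bases, the pure lexicographic order, or special families such as hierarchical models. For configurations that are not normal, we place Markov completeness between coNP and $\Pi_2^p$ without determining its exact class.

\section{Preliminaries}

Fix a field $\K$. A \emph{configuration} is an integer matrix $A$, with columns $a_1,\dots,a_\nu$, whose rational row space contains the all-ones vector. Thus $I_A\subseteq\K[X_1,\dots,X_\nu]$ is homogeneous and all fibers are finite. We call $Au$ the \emph{$A$-degree} of $X^u$. The configuration is \emph{normal} if $\N A=\Z A\cap\mathbb R_{\ge0}A$.

A \emph{binomial} is a difference of two distinct monomials. A \emph{Markov basis} is a set of binomials generating $I_A$. A positive integer vector $w$ defines a term order $\prec$: compare the \emph{costs} $w(X^u)=w\cdot u$, and break ties lexicographically. A monomial is \emph{standard} if it is least in its fiber. It is \emph{$\B$-irreducible} if no leading monomial of a member of $\B$ divides it.

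\begin{problem}[\pn{Markov Completeness} and \pn{Gr\"obner Completeness}]
Given a configuration $A$ and a list $\B$ of binomials in $I_A$, decide whether $\B$ generates $I_A$. Given also $w$, decide whether $\B$ is a Gr\"obner basis of $I_A$ for $\prec$.
\end{problem}

We use the following facts, for which see~\cite[Chapters 4, 5, 8, and 13]{St} and~\cite{DS}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Two monomials are congruent modulo an ideal generated by binomials exactly when the moves of those binomials connect them. The congruence classes form a vector-space basis of the quotient. For $I_A$, the classes are the fibers.
\item The reduced Gr\"obner basis of $I_A$ consists of the binomials $M-M'$ in which $M$ is nonstandard, every proper divisor of $M$ is standard, and $M'$ is the standard monomial in the fiber of $M$.
\item A binomial $X^u-X^v\in I_A$ is \emph{primitive} if no other binomial $X^{u'}-X^{v'}\in I_A$ has $u'\le u$ and $v'\le v$. Members of reduced Gr\"obner bases are primitive. Primitive binomials have binary length polynomial in that of $A$.
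\item If the initial ideal of $I_A$ is squarefree, it is the Stanley--Reisner ideal of a regular triangulation of $A$ that is unimodular for $\Z A$, and $A$ is normal.
\end{enumerate}

\begin{lemma}[Normal-form criterion]\label{lem:criterion}
Let $J$ be generated by binomials, and let $\B\subseteq J$ be a set of binomials. If each congruence class modulo $J$ contains at most one $\B$-irreducible monomial, then $\B$ is a Gr\"obner basis of $J$.
\end{lemma}

\begin{proof}
By (F1), the $\B$-irreducible monomials are linearly independent modulo $J$. Hence every element of $J$ leaves remainder zero on division by $\B$.
\end{proof}

\begin{lemma}[Two-point fibers]\label{lem:two}
Suppose that a fiber consists of two coprime monomials $M$ and $M'$. Then every generating set of $I_A$ contains a polynomial having $M$ as a term. Up to sign, $M-M'$ belongs to every Markov basis and every reduced Gr\"obner basis.
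\end{lemma}

\begin{proof}
Every proper divisor $D$ of $M$ is alone in its fiber. Indeed, a second monomial $D'$ there would give a monomial $D'M/D\ne M$ in the fiber of $M$ that shares a variable with $M$. The same applies to $M'$, so (F2) gives the claim about Gr\"obner bases.

Express $M-M'$ in terms of a generating set. Some term $D$ of some generator divides $M$. The ideal is graded by $A$-degree and contains no monomial, so $D$ is not alone in its fiber. Thus $D=M$. If that generator is a binomial, its other term is $M'$.
\end{proof}

For $b\ne0$, let $\Gamma_b$ be the graph on the fiber of $b$ in which monomials are adjacent when they share a variable. Part (i) below is well known~\cite{TA,CKT}.

\begin{lemma}[Fiber graphs]\label{lem:graph}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A set $\B$ of binomials in $I_A$ is a Markov basis if and only if every $\Gamma_b$ becomes connected after adding the edges $\{M,M'\}$ with $M-M'\in\B$.
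\item If $\Gamma_b$ is disconnected, then $b$ has polynomial binary length.
\item The components of $\Gamma_b$ can be identified by $O(\nu^2)$ tests of membership in $\N A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A move either leaves a nontrivial factor untouched, and so follows an edge of $\Gamma_b$, or follows an added edge. This proves necessity by (F1). For sufficiency use induction on the degree. Two monomials adjacent in $\Gamma_b$ are congruent modulo $\langle\B\rangle$, because this is true after removing a common variable.

(ii) Let $X^u$ and $X^v$ lie in different components. If $X^u-X^v$ were not primitive, take $u',v'$ as in (F3). By homogeneity $u'\ne u$ and $v'\ne0$, so $X^{u-u'+v'}$ shares a variable with both monomials. This is impossible, and (F3) bounds $b=Au$.

(iii) Take the indices $i$ with $b-a_i\in\N A$, and join $i$ to $i'$ when $b-a_i-a_{i'}\in\N A$. The support of each monomial in the fiber is a nonempty clique, and every vertex and edge lies in such a support. The components of this graph therefore correspond to those of $\Gamma_b$.
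\end{proof}

\begin{proposition}\label{prop:upper}
\pn{Gr\"obner Completeness} is in coNP. \pn{Markov Completeness} is in $\Pi_2^p$, and is in coNP under the promise that $A$ is normal.
\end{proposition}

\begin{proof}
A list fails to be a Gr\"obner basis exactly when some binomial in $I_A$ has a $\B$-irreducible leading monomial. This binomial can be taken from the reduced basis, so it is short by (F3).

For Markov bases, guess a short vector $b$ violating Lemma~\ref{lem:graph}(i), and check it by part (iii). Membership in $\N A$ is in NP. For normal $A$ it is decided in polynomial time by linear programming and integer linear algebra.
\end{proof}

\section{Construction of the instance}

Let $\varphi$ be a CNF formula with variables $z_1,\dots,z_n$ and $m\ge1$ clauses, each having between one and three literals. Put $N=n+m$. By repeating a clause we may assume $N\ge3$.

There is one \emph{stage} for each variable and one for each clause. The stages are indexed by $\Z_N$ in any order. Each stage has its own set of \emph{choices}.
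\begin{itemize}
\item The stage of $z_i$ has two \emph{truth choices}, $p_i$ for true and $q_i$ for false.
\item The stage of a clause has one \emph{literal choice} for each of its literals. Different occurrences of a literal are different choices.
\end{itemize}
Write $j(o)$ for the stage of a choice $o$. The letter $p$ will denote an arbitrary truth choice. For a literal choice $\ell$, let $f(\ell)$ be the truth choice that falsifies it. We call $\{\ell,f(\ell)\}$ a \emph{conflict}.

A \emph{selection} contains one choice from every stage, and is \emph{consistent} if it contains no conflict. A consistent selection is an assignment together with a true literal in each clause. Hence
\begin{equation}\label{eq:sat}
 \varphi\text{ is satisfiable}\iff\text{a consistent selection exists}.
\end{equation}

\subsection{The configuration}

The variables of the polynomial ring are called \emph{items}. There are three types.
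\begin{itemize}
\item For each choice $o$ and $s\in\{0,1\}$, a \emph{free item} $x_{o,s}$. It carries $o$ in state $s$.
\item For each truth choice $p$, an item $h_p$. It carries nothing.
\item For each literal choice $\ell$, all $s,s'\in\{0,1\}$, and each $v\in\Z_N$, a \emph{gate} $g_{\ell,s,s',v}$. It carries $\ell$ in state $s$ and $f(\ell)$ in state $s'$. It belongs to the \emph{chain} of $f(\ell)$ and has \emph{position} $v$.
\end{itemize}
Take independent unit vectors $e_o$ for the choices, $\bar e_p$ for the truth choices, and $r_j$ for $j\in\Z_N$. The matrix $\widetilde A$ has columns
\begin{align*}
 a(x_{o,s})&=e_o+s\,(r_{j(o)+1}-r_{j(o)}),\\
 a(h_p)&=\bar e_p,\\
 a(g_{\ell,s,s',v})&=a(x_{\ell,s})+a(x_{f(\ell),s'})-\bar e_{f(\ell)}+r_v-r_0 .
\end{align*}
In every column the $e$- and $\bar e$-coordinates sum to $1$, so $\widetilde A$ is a configuration. Some columns are equal; we remove repetitions in Section~\ref{sec:list}.

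For a monomial $M$, count the following with multiplicity:
\begin{center}
\begin{tabular}{@{}ll@{}}
$k_o$ & copies of the choice $o$ carried by free items or gates,\\
$y_j$ & carried copies of choices of stage $j$ that are in state $1$,\\
$t_j$ & gates at position $j$,\\
$\gamma_p$ & gates in the chain of $p$,\\
$\eta_p$ & copies of $h_p$.
\end{tabular}
\end{center}
The $\widetilde A$-degree of $M$ is
\begin{equation}\label{eq:degree}
 \sum_o k_oe_o+\sum_p(\eta_p-\gamma_p)\bar e_p
 +\sum_j(y_{j-1}-y_j+t_j)r_j-\Bigl(\sum_p\gamma_p\Bigr)r_0 .
\end{equation}

\subsection{Local moves and costs}

Each truth choice $p$ gives four \emph{kinds} of item: the item $h_p$, the free items carrying $p$, the free items carrying a member of $f^{-1}(p)$, and the gates in the chain of $p$. Number the literal choices $1,2,\dots$, and read positions as integers $0,\dots,N-1$. Define four attributes as follows. The items on which an attribute is defined are divided into \emph{pools}.

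\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Attribute & Defined on & Value & Pool\\
\midrule
$\alpha_1$ & items carrying a literal choice $\ell$ & number of $\ell$ & $f(\ell)$\\
$\alpha_2$ & items carrying a literal choice $\ell$ & state of $\ell$ & $j(\ell)$\\
$\alpha_3$ & items carrying a truth choice $p$ & state of $p$ & $j(p)$\\
$\alpha_4$ & gates & position & a single pool\\
\bottomrule
\end{tabular}
\end{center}

The \emph{$i$-profile} of an item consists of its kind and its values $\alpha_1,\dots,\alpha_i$, with blanks for undefined values. The $(i-1)$-profile determines whether $\alpha_i$ is defined and, if so, the pool. The $4$-profile determines the item. Number the $(i-1)$-profiles consecutively, and let $\rho_i(U)$ be the number assigned to that of the item $U$.

The \emph{local moves} are the following directed replacements.
\begin{description}
\item[Trigger.] Replace $x_{\ell,s}x_{f(\ell),s'}$ by $h_{f(\ell)}g_{\ell,s,s',0}$.
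\item[Step.] Take a gate at position $j$ and a choice of stage $j$ in state $1$, carried either by that gate or by a different item. Set the state to $0$ and move the gate to position $j+1$.
\item[Exchange at level $i$.] Take items $U,V$ in the same pool of $\alpha_i$, with $\rho_i(U)<\rho_i(V)$ and $\alpha_i(U)<\alpha_i(V)$. Swap their values of $\alpha_i$. At level $1$, each literal choice takes its state with it.
\end{description}

For an item $U$, let $\kappa_1(U)=-1$ if $U$ is a gate, and $0$ otherwise. Let $\kappa_2(U)$ be the number of choices it carries in state $1$. For $1\le i\le4$, let $\kappa_{2+i}(U)=\rho_i(U)\alpha_i(U)$, or $0$ if the attribute is undefined. Extend these functions additively to monomials. Let $W$ be their largest absolute value on an item, and put
\[
 K=2NW+1,\qquad w(U)=K^6+\sum_{i=1}^6K^{6-i}\kappa_i(U).
\]
Then $w(U)\ge2$, and all costs are bounded by a polynomial in $N$. For two monomials of the same degree at most $N$, each $\kappa_i$ differs by at most $K-1$. Comparing their costs therefore amounts to comparing the vectors $(\kappa_1,\dots,\kappa_6)$ lexicographically.

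\begin{lemma}\label{lem:moves}
Every local move preserves the $\widetilde A$-degree and strictly lowers the cost. The factor it replaces is squarefree and has degree at most two.
\end{lemma}

\begin{proof}
A trigger preserves the $\widetilde A$-degree by the definition of the gate columns, and it lowers $\kappa_1$.

In a step, the change of position adds $r_{j+1}-r_j$ and the change of state subtracts it. The value of $\kappa_1$ is unchanged and $\kappa_2$ drops.

An exchange preserves all the counts in~\eqref{eq:degree}, and hence also $\kappa_1$ and $\kappa_2$. At level $i$ it preserves the $(i-1)$-profile of both items, and therefore $\kappa_3,\dots,\kappa_{1+i}$. It lowers $\kappa_{2+i}$ by
\[
 \bigl(\rho_i(V)-\rho_i(U)\bigr)\bigl(\alpha_i(V)-\alpha_i(U)\bigr)>0 .
\]
Finally, each move involves one item or two distinct items.
\end{proof}

\subsection{The proposed basis}\label{sec:list}

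From each set of items with equal columns, retain the $\prec$-least one. Let $A=A_\varphi$ be the matrix of retained columns. Every free item is retained, and so is at least one gate. The least monomial in a fiber of $\widetilde A$ uses only retained items, since otherwise we could substitute a smaller item. Thus $A$ and $\widetilde A$ have the same standard monomials.

The proposed basis is
\[
 \G_\varphi=\{M-M' : M\text{ is a nonstandard quadratic monomial in retained items}\},
\]
where $M'$ denotes the standard monomial in the fiber of $M$.

\section{Classification of the terminal monomials}

A monomial in the items is \emph{terminal} if no local move applies to it. By Lemma~\ref{lem:moves}, every monomial can be reduced to a terminal one, and standard monomials are terminal. Throughout this section, $M$ and $M'$ are terminal monomials with the same $\widetilde A$-degree. Primes denote the counts for $M'$.

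\subsection{The number of gates}

\begin{lemma}\label{lem:gates}
For every truth choice $p$,
\[
 \gamma_p=\min\Bigl(k_p,\sum_{\ell\in f^{-1}(p)}k_\ell\Bigr).
\]
Consequently, $M$ and $M'$ contain equally many items of each kind.
\end{lemma}

\begin{proof}
There are $k_p-\gamma_p$ free items carrying $p$, and $\sum_{\ell\in f^{-1}(p)}k_\ell-\gamma_p$ free items carrying a member of $f^{-1}(p)$. Both numbers are nonnegative. One of them is zero, because no trigger applies. This proves the formula.

By~\eqref{eq:degree}, the $\widetilde A$-degree determines every $k_o$. It therefore determines $\gamma_p$, the two numbers above, and $\eta_p$.
\end{proof}

\subsection{Positions and states}

\begin{lemma}[Recurrence along the chain]\label{lem:ring}
Either $y=y'$ and $t=t'$, or neither monomial contains a gate and $y-y'$ is a nonzero constant vector.
\end{lemma}

\begin{proof}
Put $\delta=y-y'$. The two monomials have equally many gates by Lemma~\ref{lem:gates}. Comparing the $r_j$-coordinates in~\eqref{eq:degree} gives
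\begin{equation}\label{eq:rec}
 \delta_{j-1}=\delta_j+t'_j-t_j\qquad(j\in\Z_N).
\end{equation}
If $\delta=0$, then $t=t'$. Otherwise we may assume, by symmetry, that $\lambda=\max_j\delta_j>0$.

Suppose $\delta_j=\lambda$. Then $y_j>0$. A gate of $M$ at position $j$ would allow a step, so $t_j=0$. Equation~\eqref{eq:rec} now gives $\delta_{j-1}=\lambda+t'_j$. By maximality of $\lambda$, we have $t'_j=0$ and $\delta_{j-1}=\lambda$. Repeating this argument around $\Z_N$ shows that $\delta$ is constant and $t=t'=0$.
\end{proof}

\subsection{The remaining attributes}

\begin{lemma}[Sorting]\label{lem:sort}
If $y=y'$ and $t=t'$, then $M=M'$.
\end{lemma}

\begin{proof}
Within each pool, the multiset of attribute values is the same for the two monomials. For $\alpha_1$ it is determined by the numbers $k_\ell$. For $\alpha_2$ and $\alpha_3$, the pool of stage $j$ contains $\sum_{j(o)=j}k_o$ values, of which $y_j$ equal $1$. For $\alpha_4$ it is determined by $t$.

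We show by induction on $i$ that the monomials have the same multiset of $i$-profiles. The case $i=0$ is Lemma~\ref{lem:gates}. For $i\ge1$, fix a pool of $\alpha_i$. In each monomial, list the items of this pool by increasing $\rho_i$, breaking ties by decreasing $\alpha_i$. By induction, the two lists have the same sequence of $(i-1)$-profiles. Since no exchange applies, $\alpha_i$ is nonincreasing along each list. The multisets of values agree, so the sequences of values agree as well.

This holds in every pool, and items outside the pools acquire only a blank. The $i$-profiles therefore agree. For $i=4$ this says that $M=M'$.
\end{proof}

\begin{proposition}\label{prop:terminal}
Suppose $M\ne M'$. Then no monomial in their fiber contains a gate, and $y\ne y'$. Moreover, one of $M,M'$ is divisible by $\prod_{o\in\sigma}x_{o,1}$ for a consistent selection $\sigma$.
\end{proposition}

\begin{proof}
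By Lemmas~\ref{lem:ring} and~\ref{lem:sort}, neither monomial has a gate, and we may assume that $y_j>y'_j\ge0$ for all $j$. By Lemma~\ref{lem:gates}, the set $\{o:k_o>0\}$ contains no conflict. This set is the same throughout the fiber, and every gate carries a conflict. Hence no gate occurs in the fiber.

For each stage $j$, the monomial $M$ contains a free item $x_{o,1}$ with $j(o)=j$. Taking one such item per stage gives the required selection.
\end{proof}

\section{The generators that depend on satisfiability}

For a selection $\sigma$, put $M_{\sigma,s}=\prod_{o\in\sigma}x_{o,s}$. Define
\[
 \Lambda_\varphi=\{M_{\sigma,1}-M_{\sigma,0}:\sigma\text{ is a consistent selection}\}.
\]

\begin{lemma}\label{lem:long}
If $\sigma$ is consistent, then $\{M_{\sigma,1},M_{\sigma,0}\}$ is a fiber, and $w(M_{\sigma,1})>w(M_{\sigma,0})$.
\end{lemma}

\begin{proof}
Both monomials have $A$-degree $\sum_{o\in\sigma}e_o$, because $\sum_j(r_{j+1}-r_j)=0$. Any monomial of this $A$-degree carries exactly the choices in $\sigma$. It thus contains no gate and, by~\eqref{eq:degree}, no $h_p$. The same equation gives $y_{j-1}=y_j$ for all $j$, so all states are equal. The cost inequality holds because $\kappa_1$ vanishes on both monomials and $\kappa_2$ takes the values $N$ and $0$.
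\end{proof}

\begin{lemma}\label{lem:quadrics}
Every $\G_\varphi$-irreducible monomial in retained items is terminal. For each $M-M'\in\G_\varphi$, the monomial $M$ is squarefree and $w(M)>w(M')$.
\end{lemma}

\begin{proof}
Suppose a local move applies to a monomial in retained items. The replaced factor is nonstandard. Retained items are standard, so this factor has degree two and is a leading monomial of $\G_\varphi$. This proves the first claim.

Let $M-M'\in\G_\varphi$. Since $N\ge3$, Proposition~\ref{prop:terminal} shows that $M'$ is the only terminal monomial in its fiber. Hence a nonempty sequence of local moves leads from $M$ to $M'$. The first move replaces a factor of degree two, which must be $M$ itself. Now apply Lemma~\ref{lem:moves}.
\end{proof}

\begin{proposition}[The complete basis]\label{prop:basis}
For every $\varphi$, the set $\G_\varphi\cup\Lambda_\varphi$ is both the reduced Gr\"obner basis of $I_A$ and a minimal Markov basis. Its leading monomials are squarefree.
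\end{proposition}

\begin{proof}
A monomial in retained items that is irreducible for this set is terminal, and is divisible by no $M_{\sigma,1}$ with $\sigma$ consistent. By Proposition~\ref{prop:terminal}, each fiber contains at most one such monomial. Lemma~\ref{lem:criterion} shows that the set is a Gr\"obner basis.

All its members belong to the reduced basis: those of $\G_\varphi$ by (F2), and those of $\Lambda_\varphi$ by Lemmas~\ref{lem:two} and~\ref{lem:long}. It therefore equals the reduced basis. Squarefreeness follows from Lemma~\ref{lem:quadrics} and the definition of $M_{\sigma,1}$.

The ideal contains no nonzero form of degree below two, and the quadrics in $\G_\varphi$ have distinct leading monomials. So none of them is redundant. By Lemma~\ref{lem:two}, no member of $\Lambda_\varphi$ is redundant either.
\end{proof}

The proposed list is also a correct answer for the ideal it generates, whether or not $\varphi$ is satisfiable.

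\begin{corollary}\label{cor:self}
The set $\G_\varphi$ is the reduced Gr\"obner basis of $J_\varphi=\langle\G_\varphi\rangle$. If $\varphi$ is satisfiable, then $J_\varphi$ is not prime.
\end{corollary}

\begin{proof}
Suppose two distinct $\G_\varphi$-irreducible monomials are congruent modulo $J_\varphi$. They are terminal and lie in one fiber. By Proposition~\ref{prop:terminal}, that fiber has no gates and their vectors $y$ differ.

Within such a fiber, a quadratic move changes $y$ by a constant vector, by~\eqref{eq:degree}. It also preserves the at most two choices involved, so it affects at most two stages. Since $N\ge3$, the change is zero. Thus $y$ is constant on the congruence class, a contradiction. Lemma~\ref{lem:criterion} shows that $\G_\varphi$ is a Gr\"obner basis of $J_\varphi$. It is reduced by Proposition~\ref{prop:basis}.

Now take $Q\in\Lambda_\varphi$ and a retained gate $g$. We have $Q\notin J_\varphi$ by Lemma~\ref{lem:two}, and $g\notin J_\varphi$ for degree reasons. The two terms of $gQ$ lie in a fiber containing a gate. That fiber has only one terminal monomial, so both terms reduce to it modulo $\G_\varphi$. Hence $gQ\in J_\varphi$.
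\end{proof}

\section{Correctness and size of the reduction}

\begin{theorem}\label{thm:correct}
The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is unsatisfiable;
\item $\G_\varphi$ is a Gr\"obner basis of $I_A$;
\item $\G_\varphi$ is a Markov basis of $A$;
\item $I_A$ is generated by quadrics;
\item $J_\varphi$ is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:sat}, statement (i) says that $\Lambda_\varphi$ is empty. Proposition~\ref{prop:basis} then gives (ii), which implies (iii). Statement (iii) implies (iv), and it implies (v) because toric ideals are prime.

If $\varphi$ is satisfiable, Lemmas~\ref{lem:two} and~\ref{lem:long} show that every generating set involves a term of degree $N\ge3$. So (iv) fails. Statement (v) fails by Corollary~\ref{cor:self}.
\end{proof}

\begin{lemma}\label{lem:size}
The triple $(A_\varphi,w,\G_\varphi)$ can be computed in polynomial time. The matrix has at most $5N$ rows and $O(N^2)$ columns. Each column has at most nine nonzero entries, all of absolute value at most two.
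\end{lemma}

\begin{proof}
There are at most $2n+3m$ choices, so there are at most $(2n+3m)+2n+N\le5N$ rows. There are at most $12mN$ gates and $O(N)$ other items. The bounds on a column follow from its definition, since the two choices carried by a gate have different stages. To compute $\G_\varphi$, group the $O(N^4)$ quadratic monomials by $A$-degree and find the least one in each group.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
\pn{Gr\"obner Completeness} is coNP-complete. \pn{Markov Completeness} is coNP-hard, and is coNP-complete for normal configurations. Both remain hard on instances $(A,w,\G)$ with all the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the columns of $A$ are distinct, have entries in $\{-2,\dots,2\}$, and have at most nine nonzero entries each, and $w$ is polynomially bounded;
\item $A$ has a regular unimodular triangulation, and in particular is normal;
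\item $\G$ consists of quadrics and is contained in the reduced Gr\"obner basis of $I_A$, which is also a minimal Markov basis;
\item $\G$ is the reduced Gr\"obner basis of $\langle\G\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. Theorem~\ref{thm:correct} and Lemma~\ref{lem:size} give a reduction from unsatisfiability of $3$-CNF formulas. Property (a) holds by construction. Properties (b) and (c) follow from Proposition~\ref{prop:basis} and (F4). Property (d) is Corollary~\ref{cor:self}.
\end{proof}

\section{Consequences in the four fields}

\subsection{Markov bases}

\begin{corollary}\label{cor:markov}
Minimal Markov bases of configurations can be computed in output-polynomial time if and only if $\PNP$. The lower bound holds for normal configurations, and also for $0/1$ matrices.
\end{corollary}

Allowing redundant output does not help. Unless $\PNP$, no algorithm lists the terms of \emph{any} generating set of $I_A$ in time polynomial in the length of $A$ and the minimum number of generators. These statements are proved in Appendices~\ref{app:output} and~\ref{app:binary}.

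\subsection{Gr\"obner bases and test sets}

A Gr\"obner basis for $w$ supplies an improving move at every nonoptimal point of every integer program $\min\{w\cdot u:Au=b,\ u\in\N^\nu\}$, with ties broken by $\prec$~\cite{Thomas}. Theorem~\ref{thm:main} thus shows that recognizing such a test set is coNP-complete.

\begin{corollary}\label{cor:groebner}
Each of the following tasks has an output-polynomial algorithm if and only if $\PNP$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item computing the reduced Gr\"obner basis of $I_A$ for a given cost vector;
\item computing the reduced Gr\"obner basis of $I_A$ for the degree reverse lexicographic order.
\end{enumerate}
The lower bounds hold with the input written in unary.
\end{corollary}

Part (ii) requires a change of configuration, given in Appendix~\ref{app:revlex}.

\subsection{Quadrics, Koszul rings, and triangulations}

Consider four properties of a configuration with distinct columns:
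\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item $A$ has a regular flag triangulation that is unimodular for $\Z A$;
\item $I_A$ has a quadratic Gr\"obner basis for some term order;
\item $\K[X]/I_A$ is Koszul;
\item $I_A$ is generated by quadrics.
\end{enumerate}
Each implies the next; see~\cite{St,HPPS}.

\begin{corollary}
Each of \textup{(Q1)--(Q4)} is coNP-hard to decide for normal configurations, and \textup{(Q4)} is coNP-complete for them. For normal configurations with $d$ rows, it is NP-hard to distinguish ideals generated by quadrics from ideals that need a generator of degree at least $\max(3,d/5)$.
\end{corollary}

\begin{proof}
If $\varphi$ is unsatisfiable, the initial ideal of $I_{A_\varphi}$ is generated by squarefree quadrics, so (Q1) holds by (F4). Otherwise a generator of degree $N\ge\max(3,d/5)$ is needed, and (Q4) fails. For membership in coNP, apply Proposition~\ref{prop:upper} to the list of all quadratic binomials in $I_A$.
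\end{proof}

The gap is optimal up to a constant factor, because the toric ideal of a normal configuration with $d$ rows is generated in degree at most $d$~\cite[Theorem~13.14]{St}.

\subsection{Primality}

\begin{corollary}
Deciding whether an ideal is prime is coNP-hard, even when the ideal is given by a reduced Gr\"obner basis of quadratic binomials with squarefree leading monomials.
\end{corollary}

\begin{proof}
Use $J_\varphi$, and apply Lemma~\ref{lem:quadrics}, Corollary~\ref{cor:self}, and Theorem~\ref{thm:correct}.
\end{proof}

\section{Conclusion}

The difficulty of computing a toric ideal is not explained by the size of its generating sets. Our configurations are sparse and normal, and their quadratic relations are known from the start. Even so, any further minimal generator encodes a satisfying assignment. This determines the output-sensitive complexity of minimal Markov bases and reduced toric Gr\"obner bases: each is tractable exactly when $\PNP$.

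Two questions remain. Is \pn{Markov Completeness} $\Pi_2^p$-complete without normality? Does the lower bound extend to the matrices of hierarchical models?

\appendix

\section{From completeness to enumeration}\label{app:output}

The clocking argument below is standard and is also used in~\cite{Babin}.

\begin{lemma}\label{lem:clock}
Suppose an algorithm, given $\varphi$, lists the terms of a generating set of $I_{A_\varphi}$, and runs in polynomial time whenever $\varphi$ is unsatisfiable. Then $\PNP$.
\end{lemma}

\begin{proof}
Run it for the polynomial number of steps that suffices on unsatisfiable formulas. If it has not stopped, $\varphi$ is satisfiable. If it has stopped, check whether some listed term is $M_{\sigma,1}$ for a consistent selection $\sigma$. By~\eqref{eq:sat} and Lemmas~\ref{lem:two} and~\ref{lem:long}, such a term occurs exactly when $\varphi$ is satisfiable.
\end{proof}

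\paragraph{Lower bounds.}
If $\varphi$ is unsatisfiable, the reduced Gr\"obner basis is $\G_\varphi$, and every minimal Markov basis consists of $|\G_\varphi|$ quadrics. An output-polynomial algorithm for either object therefore satisfies Lemma~\ref{lem:clock}. So does an algorithm that produces any generating set in time polynomial in the input and the minimum number of generators.

\paragraph{Upper bounds.}
Assume $\PNP$. The polynomial hierarchy then collapses to $\mathrm P$. By prefix search, the strings of a given polynomial length that satisfy a predicate in the hierarchy can be listed with polynomial delay.

For a Markov basis, list the vectors $b$ for which $\Gamma_b$ is disconnected. Parts (ii) and (iii) of Lemma~\ref{lem:graph} make this possible. For each $b$, find one monomial in every component, and output the differences between the first of them and the others. By Lemma~\ref{lem:graph}(i), the result is a Markov basis from which nothing can be removed.

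For a reduced Gr\"obner basis in either order, list the binomials described in (F2). They have polynomial length by (F3), and being standard is a coNP predicate.

\section{The degree reverse lexicographic order}\label{app:revlex}

Write $X_1,\dots,X_\nu$ for the retained items and $w_i\ge2$ for their costs. Add variables $\xi_1,\dots,\xi_\nu$ and a last variable $\tau$. Let $A'$ be the matrix of the linear map sending an exponent vector $(u,u',k)$ to
\[
 \Bigl(Au,\ \bigl(u'_i-(w_i-1)u_i\bigr)_{i\le\nu},\ k+w\cdot u\Bigr).
\]
Its entries are polynomially bounded. Its integer kernel consists of the vectors
\[
 \bigl(z,\ ((w_i-1)z_i)_i,\ -w\cdot z\bigr),\qquad z\in\ker_\Z A.
\]
Each has coordinate sum zero, so $A'$ is a configuration. Setting every $\xi_i$ and $\tau$ to $1$ maps $I_{A'}$ onto $I_A$, and hence maps generating sets to generating sets.

Put $Y_i=X_i\xi_i^{w_i-1}$. Every monomial has a unique expression $RY^u\tau^k$, where $R$ is a monomial in $X,\xi$ divisible by no $Y_i$. Its fiber consists of the monomials
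\[
 RY^v\tau^{k+w\cdot(u-v)}
 \qquad\text{with }v\in\N^\nu,\quad Av=Au,\quad k+w\cdot(u-v)\ge0 .
\]
Lift each $X^u-X^v\in\G_\varphi$ to $Y^u-Y^v\tau^{w\cdot(u-v)}$. The exponent of $\tau$ is positive by Lemma~\ref{lem:quadrics}. Thus $Y^u$ is the leading monomial in the degree reverse lexicographic order.

Suppose $\varphi$ is unsatisfiable. If $RY^u\tau^k$ is irreducible for the lifts, then $X^u$ is $\G_\varphi$-irreducible and hence standard. Each fiber of $A'$ therefore has at most one irreducible monomial. By Lemma~\ref{lem:criterion}, the lifts form a Gr\"obner basis. The reduced basis has at most $|\G_\varphi|$ members, each of polynomial length by (F3). Lemma~\ref{lem:clock} now gives the lower bound in Corollary~\ref{cor:groebner}(ii).

\section{Matrices with entries zero and one}\label{app:binary}

We duplicate variables; related encodings of toric ideals by $0/1$ matrices appear in~\cite{PTV}. Let $B$ be obtained by adding $2$ to every entry of $A_\varphi$, so that $0\le B_{ki}\le4$. On four copies $u^{(1)},\dots,u^{(4)}$ of the exponent vector, take the linear forms
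\[
 \sum_i u_i^{(1)},\qquad
 u_i^{(l)}+\sum_{i'\ne i}u_{i'}^{(1)}\quad(\text{all }i,\ 2\le l\le4),\qquad
 \sum_i\sum_{l=1}^{B_{ki}}u_i^{(l)}\quad(\text{all }k).
\]
Their coefficients form a $0/1$ matrix $\widehat A$. In its kernel, the first two groups force the four copies to be equal and to have sum zero. The third group then says that the common vector lies in $\ker A_\varphi$. Conversely, every vector $(z,z,z,z)$ with $z\in\ker A_\varphi$ lies in the kernel. In particular, $\widehat A$ is a configuration.

Let $Y_i$ be the product of the four copies of $X_i$. Every monomial is uniquely $RY^u$ with $R$ divisible by no $Y_i$, and its fiber is $\{RY^v:A_\varphi v=A_\varphi u\}$. By (F1), substituting $Y_i$ for $X_i$ in $\G_\varphi$ gives a Markov basis of $\widehat A$ exactly when $\varphi$ is unsatisfiable. Hence \pn{Markov Completeness} is coNP-hard for $0/1$ matrices and moves of degree eight.

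In the unsatisfiable case, every minimal Markov basis of $\widehat A$ has at most $|\G_\varphi|$ members, all of degree eight. Setting the last three copies of each variable to $1$ turns any generating set of $I_{\widehat A}$ into one of $I_{A_\varphi}$. Lemma~\ref{lem:clock} completes the proof of Corollary~\ref{cor:markov}.

\begin{thebibliography}{99}
\small
\bibitem{Babin} M. Babin. Completeness of canonical closure representations is coNP-complete. arXiv:2607.18534, 2026.
\bibitem{BLR} A. M. Bigatti, R. La Scala, and L. Robbiano. Computing toric ideals. \emph{J. Symbolic Comput.} 27, 1999.
\bibitem{CKT} H. Charalambous, A. Katsabekis, and A. Thoma. Minimal systems of binomial generators and the indispensable complex of a toric ideal. \emph{Proc. Amer. Math. Soc.} 135, 2007.
\bibitem{CO} D. Cifuentes and S. Onn. On the complexity of toric ideals. arXiv preprint, 2019.
\bibitem{CT} P. Conti and C. Traverso. Buchberger algorithm and integer programming. In \emph{AAECC-9}, LNCS 539, 1991.
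\bibitem{DO} J. A. De Loera and S. Onn. Markov bases of three-way tables are arbitrarily complicated. \emph{J. Symbolic Comput.} 41, 2006.
\bibitem{DS} P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26, 1998.
\bibitem{DHJ} A. Durand, M. Hermann, and L. Juban. On the complexity of recognizing the Hilbert basis of a linear Diophantine system. \emph{Theoret. Comput. Sci.} 270, 2002.
\bibitem{GMO} H. N. Gabow, S. N. Maheshwari, and L. J. Osterweil. On two problems in the generation of program test paths. \emph{IEEE Trans. Software Eng.} 2, 1976.
\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos. Existence of unimodular triangulations---positive results. \emph{Mem. Amer. Math. Soc.} 270, 2021.
\bibitem{HM} R. Hemmecke and P. N. Malkin. Computing generating sets of lattice ideals and Markov bases of lattices. \emph{J. Symbolic Comput.} 44, 2009.
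\bibitem{HS} S. Ho\c{s}ten and B. Sturmfels. GRIN: an implementation of Gr\"obner bases for integer programming. In \emph{IPCO}, LNCS 920, 1995.
\bibitem{MM} E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46, 1982.
\bibitem{NO} P. Narendran and C. \'O'D\'unlaing. Cancellativity in finitely presented semigroups. \emph{J. Symbolic Comput.} 7, 1989.
\bibitem{OH} H. Ohsugi and T. Hibi. Toric ideals generated by quadratic binomials. \emph{J. Algebra} 218, 1999.
\bibitem{PTV} S. Petrovi\'c, A. Thoma, and M. Vladoiu. Hypergraph encodings of arbitrary toric ideals. \emph{J. Combin. Theory Ser. A} 166, 2019.
\bibitem{St} B. Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.
\bibitem{TA} A. Takemura and S. Aoki. Some characterizations of minimal Markov basis for sampling from discrete conditional distributions. \emph{Ann. Inst. Statist. Math.} 56, 2004.
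\bibitem{Thomas} R. R. Thomas. A geometric Buchberger algorithm for integer programming. \emph{Math. Oper. Res.} 20, 1995.
\end{thebibliography}

\end{document}
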